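\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the Dumaz--T\'oth formulas\\
for the ``true'' self-repelling motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X(t)$ be the position of the \emph{true self-repelling motion} and
$H(t)$ its local time at that position. Dumaz and T\'oth expressed the
densities of these two variables, at an exponential time and at a fixed
time, through Airy, Tricomi and Mittag-Leffler functions. We give a short
proof of all four formulas. At an exponential time, the law of the height
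follows from It\^o's formula applied to the \emph{derivative} of the Airy
function, and the law of the position from Parseval's identity in a basis of
its \emph{translates}. Scaling then gives the laws at a fixed time.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The true self-repelling motion (TSRM) of T\'oth and Werner \cite{TW} is a
continuous process $(X(t),\,t\ge0)$ on the line which is driven away from the
regions where it has spent most time. Its occupation measure has a density
$L(t,x)$, and $H(t):=L(t,X(t))$ is known as its \emph{height}. With $\sim$
standing for equality in law,
\[
(X(t),H(t))\sim\big(t^{2/3}X(1),\,t^{1/3}H(1)\big).
\]

The densities of $X(1)$ and $H(1)$ were found by Dumaz and T\'oth \cite{DT},
and theirs is the only derivation we know of. They first stop the motion at
an exponential time. For the height, they integrate a parabolic equation in
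the space variable, find the general solution of the resulting differential
equation, and eliminate two constants using asymptotics and a normalization
theorem from \cite{T}. For the position, they reduce the problem to a
boundary value, compute its Laplace transform from a Green function, and
invert the transform using the partial fraction expansion of $\Ai''/\Ai'$ and
a trace formula.

The purpose of this note is to show that all these steps can be left out.
Let $A=-\frac12\partial_h^2+h$ on $\R_+=[0,\infty)$, and let $u$ be the
decaying solution of $Au=0$ with $u(0)=1$. Since the potential is linear,
\begin{equation}\label{idea}
A(-u')=u,
\qquad
A\,u(\cdot-\delta)=\delta\,u(\cdot-\delta)\quad(\delta\in\R).
\end{equation}
The function $-u'$ satisfies the Neumann condition at the origin, because
$u''(0)=0$. So does $u(\cdot-\delta)$ whenever $u'(-\delta)=0$. The first
identity in \eqref{idea} gives the law of the height, and the second gives
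the law of the position.

\subsection{Review of background and notations}

Under $\PP_h$, $h\ge0$, let $B$ be a two-sided Brownian motion with $B(0)=h$.
For $x\ge0$ set
\[
\omega':=\sup\{y\le0:B(y)=0\},\qquad
\omega_x:=\inf\{y\ge x:B(y)=0\},\qquad
T_x:=\int_{\omega'}^{\omega_x}|B(y)|\,dy .
\]
For $x\in\R$, write $\varrho(\,\cdot\,;x,h)$ for the density of $T_{|x|}$
under $\PP_h$, and put
\[
\nu(x,h):=\varrho(1;x,h),\qquad \hat\nu(x,h):=\EE_h\big(e^{-T_{|x|}}\big).
\]
By Brownian scaling, $\varrho(t;x,h)=t^{-1}\nu(t^{-2/3}x,t^{-1/3}h)$, so that
\begin{equation}\label{mix}
\hat\nu(x,h)=\int_0^\infty e^{-t}\,t^{-1}\nu(t^{-2/3}x,t^{-1/3}h)\,dt .
\end{equation}
The functions to be computed are the marginals
\[
\nu_1(x):=\int_0^\infty\nu(x,h)\,dh,\qquad
\nu_2(h):=\int_{-\infty}^\infty\nu(x,h)\,dx,
\]
and the marginals $\hat\nu_1$, $\hat\nu_2$ of $\hat\nu$, defined in the same
way. Throughout, $\theta$ is an exponential variable of mean one, independent
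of everything else.

The following earlier work is relevant here.

\begin{itemize}
\item The functions $\nu$ and $\hat\nu$ go back to T\'oth's limit theorems
for the true self-avoiding walk \cite{T}, where they are shown to be
probability densities. By the construction in \cite{TW}, $\nu$ is the density
of $(X(1),H(1))$. Thus \eqref{mix} says that
\begin{equation}\label{exptime}
\hat\nu\ \text{ is the density of }\
\big(\theta^{2/3}X(1),\,\theta^{1/3}H(1)\big)\sim(X(\theta),H(\theta)).
\end{equation}
This is also the starting point of \cite{DT}. Convergence of the rescaled
walk to the TSRM was proved by Kosygina and Peterson \cite{KP}.

\item From \cite{DT} we keep the factorization of $\hat\nu$ and the plan for
returning to a fixed time: a sum of two independent first-passage areas for
the height, and a comparison of moments for the position. We prove these steps
again and use no result of \cite{DT}. The main simplification is in the
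computation of $\hat\nu_2$ and $\hat\nu_1$.

\item Expanding Brownian area functionals in Airy eigenfunctions is an idea
of Kac \cite{K}; see \cite{J} for a survey. The law of the first-passage
area, which underlies \eqref{ugamma} below, is in \cite{KM}. The first
identity in \eqref{idea} is the derivative of the second at $\delta=0$.
Differentiating in the spectral parameter is a standard device, used for
another self-repelling motion in \cite[Section 4]{Y}.
\end{itemize}

\subsection{Main results}

Let $u(h):=\Ai(2^{1/3}h)/\Ai(0)$, let $\delta'_1<\delta'_2<\dots$ be the
positive zeros of $\delta\mapsto u'(-\delta)$, and let
\[
p_k:=\frac{u'(0)^2}{2}\,(\delta'_k)^{-4}.
\]
The Mittag-Leffler density $f_{2/3}$ and the Tricomi function $U$ are defined
in the Appendix.

\begin{theorem}[Dumaz and T\'oth]\label{main}
(i) The densities of the height are
\begin{align}
\hat\nu_2(h)&=-2u(h)u'(h),\label{nu2hat}\\
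\nu_2(h)&=\frac{2\cdot6^{1/3}\sqrt\pi}{\Gamma(1/3)^2}\,
e^{-8h^3/9}\,U(1/6,2/3;8h^3/9).\label{nu2}
\end{align}
(ii) The weights $p_k$ sum to one, and the densities of the position are
\begin{align}
\hat\nu_1(x)&=\sum_{k=1}^\infty p_k\,\frac{\delta'_k}{2}\,
e^{-\delta'_k|x|},\label{nu1hat}\\
\nu_1(x)&=\sum_{k=1}^\infty p_k\,\frac{\delta'_k}{2}\,
f_{2/3}(\delta'_k|x|).\label{nu1}
\end{align}
\end{theorem}

Formulas \eqref{nu2hat} and \eqref{nu1hat} hold at every point. As in
\cite{DT}, formulas \eqref{nu2} and \eqref{nu1} are identities between
probability densities. Other times, and other exponential rates, are covered
by scaling.

Section \ref{s:proofs} contains the proof. Section \ref{s:app} is an Appendix
on the special functions. It includes a proof of the classical fact that the
Airy eigenfunctions are complete.

\section{Proofs}\label{s:proofs}

In Section \ref{ss:prelim} we write $\hat\nu$ in terms of the Feynman--Kac
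semigroup of $A$. Sections \ref{ss:2hat} and \ref{ss:1hat} apply this
semigroup to the two kinds of functions in \eqref{idea}. Sections \ref{ss:2}
and \ref{ss:1} remove the factors $\theta^{1/3}$ and $\theta^{2/3}$ from
\eqref{exptime}.

\subsection{Preliminaries}\label{ss:prelim}

For $x,h\ge0$ and a bounded measurable function $g$ on $\R_+$, define
\[
I(x):=\int_0^x|B(y)|\,dy,\qquad
P_xg(h):=\EE_h\big(e^{-I(x)}g(|B(x)|)\big).
\]

\begin{proposition}\label{prop}
(i) For $x\in\R$ and $h\ge0$,
\begin{equation}\label{factor}
\hat\nu(x,h)=u(h)\,P_{|x|}u(h).
\end{equation}
(ii) If $g\in C^2(\R_+)$, the functions $g,g',Ag$ are bounded, and $g'(0)=0$,
then
\begin{equation}\label{ito}
P_xg=g-\int_0^xP_yAg\,dy .
\end{equation}
(iii) Let $\alpha>0$ and let $Y$ be a positive random variable. Then
\begin{equation}\label{cancel}
\PP(\theta^\alpha Y>y)=\EE\exp\big(-y^{1/\alpha}\,Y^{-1/\alpha}\big),
\qquad y\ge0.
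\end{equation}
In particular, the law of $\theta^\alpha Y$ determines the law of $Y$.
\end{proposition}

\begin{proof}
Let $g\in C^2(\R_+)$ with $g,g',Ag$ bounded. By It\^o's formula, the process
\[
N(x):=e^{-I(x)}g(|B(x)|)+\int_0^xe^{-I(y)}Ag(|B(y)|)\,dy,
\]
stopped at $\omega_0$, is a martingale. If $g'(0)=0$, then
$g(|\cdot|)\in C^2(\R)$, so $N$ is a martingale without stopping. Taking
expectations gives (ii).

For $g=u$ we have $Ag=0$ and the stopped martingale is bounded. Hence
$\EE_h(e^{-I(\omega_0)})=u(h)$. The Markov property at $x\ge0$ and the
symmetry of $B$ now give $\EE_h(e^{-I(\omega_x)})=P_xu(h)$. Since $T_x$ is the
sum of $I(\omega_x)$ and an independent copy of $I(\omega_0)$, we get (i).

For (iii), condition on $Y$, and note that the right side of \eqref{cancel}
is the Laplace transform of $Y^{-1/\alpha}$ at $y^{1/\alpha}$.
\end{proof}

\subsection{Computation of $\hat\nu_2$}\label{ss:2hat}

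Take $g=-u'$. Then $g'=-2hu$ vanishes at the origin, and $Ag=(hu)'-hu'=u$. So
\eqref{ito} reads
\[
\int_0^xP_yu\,dy=-u'+P_xu'.
\]
The last term tends to zero pointwise as $x\to\infty$, because $u'$ is bounded
on $\R_+$ and $I(x)\to\infty$ almost surely. By \eqref{factor},
\[
\hat\nu_2(h)=2u(h)\int_0^\infty P_yu(h)\,dy=-2u(h)u'(h),
\]
which is \eqref{nu2hat}.

\begin{remark}
We did not need to know the total mass of $\hat\nu$. It comes out as
$u(0)^2=1$, and by \eqref{mix} the mass of $\nu$ is the same. This reproves
the normalization in \cite[Theorem 2]{T}.
\end{remark}

\subsection{Computation of $\nu_2$}\label{ss:2}

Let $\gamma_1,\gamma_2$ be independent, each with density
$a^{-2/3}e^{-a}/\Gamma(1/3)$ on $(0,\infty)$. We use the classical
representation
\begin{equation}\label{ugamma}
u(h)=\EE\exp\Big(-\frac{2h^3}{9\gamma_1}\Big),\qquad h\ge0.
\end{equation}
To check it, note that $q(a,h):=a^{-2/3}\exp(-a-2h^3/(9a))$ satisfies
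$\partial_h^2q-2hq=2h\,\partial_aq$. Integration in $a$ shows that the right
side of \eqref{ugamma} solves $f''=2hf$ for $h>0$. It tends to $1$ at the
origin and to $0$ at infinity, so it equals $u$.

By \eqref{exptime} and \eqref{nu2hat}, $\PP(\theta^{1/3}H(1)>h)=u(h)^2$.
Comparing \eqref{cancel} with the square of \eqref{ugamma}, we obtain
$H(1)^{-3}\sim\frac29(\gamma_1^{-1}+\gamma_2^{-1})$, that is,
\[
\frac89\,H(1)^3\sim W:=\frac{4\gamma_1\gamma_2}{\gamma_1+\gamma_2}.
\]

The map $(a,b)\mapsto(s,w):=(a+b,\,4ab/(a+b))$ is two-to-one from
$\{a,b>0,\ a\ne b\}$ onto $\{0<w<s\}$, and its Jacobian has absolute value
$4|a-b|/s=4\sqrt{(s-w)/s}$. Therefore $(\gamma_1+\gamma_2,W)$ has density
\[
\frac{2}{\Gamma(1/3)^2}\Big(\frac{sw}4\Big)^{-2/3}e^{-s}\cdot
\frac14\sqrt{\frac{s}{s-w}}
=\frac{2^{1/3}}{\Gamma(1/3)^2}\,w^{-2/3}(s-w)^{-1/2}s^{-1/6}e^{-s}.
\]
Put $s=w+v$ and integrate over $v>0$. By \eqref{Uint}, the density of $W$ is
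\[
\frac{2^{1/3}\sqrt\pi}{\Gamma(1/3)^2}\,w^{-2/3}e^{-w}\,U(1/6,2/3;w).
\]
For $w=8h^3/9$ we have $w^{-2/3}\,dw=2\cdot3^{1/3}\,dh$. This proves
\eqref{nu2}, including its constant.

\subsection{Computation of $\hat\nu_1$}\label{ss:1hat}

Write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\R_+)$, and let $e_k(h):=u(h-\delta'_k)$.

\begin{lemma}\label{basis}
The functions $e_k$ form an orthogonal basis of $L^2(\R_+)$, and
\begin{equation}\label{coeff}
\ip{u}{e_k}=-\frac{u'(0)\,e_k(0)}{2\delta'_k},\qquad
\|e_k\|^2=\delta'_k\,e_k(0)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Integrating the derivative of the Wronskian of two translates of $u$ gives
\[
2(\mu-\lambda)\int_0^\infty u(h+\lambda)u(h+\mu)\,dh
=u'(\lambda)u(\mu)-u(\lambda)u'(\mu),\qquad \lambda,\mu\in\R.
\]
Take $\lambda=-\delta'_k$, so that the right side is $-e_k(0)u'(\mu)$. The
choice $\mu=-\delta'_j$, $j\ne k$, gives orthogonality, and $\mu=0$ gives
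$\ip{u}{e_k}$. Dividing by $\mu-\lambda$ and letting $\mu\to\lambda$ gives
$2\|e_k\|^2=-e_k(0)u''(-\delta'_k)=2\delta'_k\,e_k(0)^2$. Completeness is
proved in Section \ref{ss:airy}.
\end{proof}

Since $Ae_k=\delta'_ke_k$ and $e_k'(0)=0$, formula \eqref{ito} yields
$P_xe_k=e^{-\delta'_kx}e_k$. Moreover, $P_x$ is a contraction on $L^2(\R_+)$,
because $(P_xg(h))^2\le\EE_h\big(g(|B(x)|)^2\big)$ and Lebesgue measure on
$\R_+$ is invariant for $|B|$. By \eqref{factor}, Parseval's identity and
\eqref{coeff},
\[
\hat\nu_1(x)=\ip{u}{P_{|x|}u}
=\sum_{k=1}^\infty\frac{\ip{u}{e_k}^2}{\|e_k\|^2}\,e^{-\delta'_k|x|}
=\sum_{k=1}^\infty\frac{u'(0)^2}{4(\delta'_k)^3}\,e^{-\delta'_k|x|}.
\]
This is \eqref{nu1hat}. Integrating over $x$ shows that $\sum_kp_k=1$.

\subsection{Computation of $\nu_1$}\label{ss:1}

Let $M$ have density $f_{2/3}$, and let $K$ be independent of $M$ with
$\PP(K=k)=p_k$. By \eqref{ML},
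\[
\EE\big((\theta^{2/3}M)^n\big)=\Gamma(1+2n/3)\,\EE(M^n)=n!,\qquad n\ge0.
\]
The exponential law is determined by its moments, so $\theta^{2/3}M\sim\theta$.
Together with \eqref{exptime} and \eqref{nu1hat}, this gives
\[
\theta^{2/3}|X(1)|\sim\theta/\delta'_K\sim\theta^{2/3}M/\delta'_K .
\]
By Proposition \ref{prop}(iii), $|X(1)|\sim M/\delta'_K$. Since $\nu_1$ is
even, \eqref{nu1} follows, and Theorem \ref{main} is proved. \qed

\section{Appendix}\label{s:app}

\subsection{Airy functions}\label{ss:airy}

The function $u$ solves $u''=2hu$ on $\R$, with $u(0)=1$. As $h\to+\infty$,
both $u$ and $u'$ decay faster than any exponential, while every solution
that is not a multiple of $u$ tends to infinity in absolute value
\cite[\S\S9.2, 9.7]{DLMF}.

The completeness of the $e_k$ is an instance of the textbook theorem that a
Sturm--Liouville operator whose potential tends to $+\infty$ has a basis of
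eigenfunctions \cite{Ti}. Here is the usual proof in our case. Equip
$V:=\{f\in H^1(\R_+):\int hf^2\,dh<\infty\}$ with the inner product
\[
Q(f,g):=\int_0^\infty\Big(\tfrac12f'g'+(1+h)fg\Big)\,dh .
\]
This Hilbert space is dense in $L^2(\R_+)$. Its unit ball is precompact in
$L^2(\R_+)$, by the Arzel\`a--Ascoli theorem on $[0,R]$ and the bound
$\int_R^\infty f^2\le Q(f,f)/R$. Hence the operator $G$ on $L^2(\R_+)$ defined
by $Gf\in V$ and $Q(Gf,g)=\ip fg$ for all $g\in V$ is compact, symmetric and
injective. By the spectral theorem, it has an orthonormal basis of
eigenvectors.

An eigenvector $f$, with eigenvalue written as $1/(1+\delta)$, lies in $V$ and
satisfies
\[
\int_0^\infty\Big(\tfrac12f'g'+hfg\Big)\,dh=\delta\ip fg,\qquad g\in V.
\]
The choice $g=f$ shows that $\delta>0$. Test functions supported in
$(0,\infty)$ give $f''=2(h-\delta)f$, and those with $g(0)\ne0$ then give
$f'(0)=0$. Being square integrable, $f$ is a multiple of $u(\cdot-\delta)$,
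and so $u'(-\delta)=0$. Thus every vector of the basis is a multiple of some
$e_k$.

\subsection{Mittag-Leffler distributions}

The function $f_{2/3}$ is the probability density on $\R_+$ with Laplace
transform $y\mapsto\sum_{n\ge0}(-y)^n/\Gamma(1+2n/3)$; see \cite{P} for its
existence. Its moments are therefore
\begin{equation}\label{ML}
\int_0^\infty x^nf_{2/3}(x)\,dx=\frac{n!}{\Gamma(1+2n/3)}.
\end{equation}

\subsection{Confluent hypergeometric functions}

For $a>0$, $b\in\R$ and $w>0$, the Tricomi function is
\[
U(a,b;w):=\frac1{\Gamma(a)}\int_0^\infty e^{-wr}r^{a-1}(1+r)^{b-a-1}\,dr .
\]
For $(a,b)=(1/6,2/3)$, the last factor is
$(1+r)^{-1/2}=\pi^{-1/2}\int_0^\infty v^{-1/2}e^{-(1+r)v}\,dv$. Integrating
first in $r$, we find
\begin{equation}\label{Uint}
\sqrt\pi\,U(1/6,2/3;w)=\int_0^\infty v^{-1/2}(w+v)^{-1/6}e^{-v}\,dv .
\end{equation}

\end{document}
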